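\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Zero-Rate Error Exponents with \\ Coded Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fixed-length communication in which the decoder sends coded feedback to the encoder over a second noisy channel. Noiseless feedback is known to increase the error exponent for three or more messages, but the optimal exponent with noisy feedback has remained open. We show that the feedback noise costs nothing when the feedback channel is at least as good as the forward channel. Specifically, Berlekamp's exponent for the binary symmetric channel, and Pinsker's exponent for the Gaussian channel with almost-sure power constraints, are attained exactly for every $M\ge3$ messages and in the zero-rate limit. We also find the exact zero-rate exponent when the feedback channel is sufficiently poor. In the Gaussian case, this leaves only feedback-to-forward SNR ratios strictly between $\frac14$ and $1$, where our lower bound is within 9\% of the upper bound.
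\end{abstract}

\section{Introduction}

In this paper, we study how much feedback can improve the reliability of a block code. Feedback does not raise the capacity of a memoryless channel, but it can raise the error exponent at low rates. With a noiseless feedback link, the zero-rate exponents of the binary symmetric channel (BSC) and the Gaussian channel are classical; see Section \ref{sec:related}.

Our interest is in a feedback link that is itself noisy, and over which the decoder may code. This is commonly called \emph{active} feedback, and the model is as follows:
\begin{itemize}
\item The encoder holds a message $\Theta$ that is uniform on $\{1,\dotsc,M\}$.
\item At time $t\in\{1,\dotsc,n\}$, the encoder sends $X_t$ over the forward channel, and the decoder receives $Y_t$.
\item The decoder then sends $U_t$, a function of $Y_1,\dotsc,Y_t$, over the feedback channel, and the encoder receives $Z_t$. The input $X_t$ is a function of $\Theta$ and $Z_1,\dotsc,Z_{t-1}$.
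\item After time $n$, the decoder estimates $\Theta$ from $Y_1,\dotsc,Y_n$.
\end{itemize}
The two channels are memoryless and have independent noise. In the \emph{binary setting}, all symbols lie in $\{\pm1\}$, the forward channel is BSC$(p)$, and the feedback channel is BSC$(q)$, with $p,q\in(0,\frac12)$. In the \emph{Gaussian setting}, both channels add standard normal noise, and we require $\sum_t X_t^2\le nS$ and $\sum_t U_t^2\le nS'$ for every realization, with $S,S'>0$.

Let $P_e^*(n,M)$ be the least possible error probability. Using natural logarithms, we define
\begin{equation}
E_M=\liminf_{n\to\infty}-\frac1n\log P_e^*(n,M),\qquad
E(0)=\lim_{R\to0^+}\liminf_{n\to\infty}-\frac1n\log P_e^*\big(n,\lceil e^{nR}\rceil\big).
\end{equation}
Keeping only the $M$ best messages of a larger code shows that $E(0)\le E_M$. Feedback does not change the exponent when $M=2$, so we take $M\ge3$. We seek the values of these exponents, and in particular whether noise in the feedback link must reduce them.

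\subsection{Related work}\label{sec:related}

{\bf Noiseless feedback.} For the BSC, define
\begin{equation}
B_p=-\tfrac12\log\big(4p(1-p)\big),\qquad
F_p=-\log\big(p^{1/3}(1-p)^{2/3}+p^{2/3}(1-p)^{1/3}\big),\qquad
L_p=\tfrac12\log\tfrac{1-p}{p}.
\end{equation}
The zero-rate exponent without feedback is $B_p/2$ \cite{sgb}. With noiseless feedback, the optimal exponent is $F_p>B_p/2$, both for each $M\ge3$ and at zero rate \cite{berlekamp,zigangirov}. For the Gaussian channel with the above power constraint, the corresponding values are $S/4$ and $S/2$ \cite{pinsker}.

{\bf Noisy feedback.} The closest work for the BSC is that of Burnashev and Yamamoto \cite{by08}. They showed that \emph{passive} feedback ($U_t=Y_t$) improves on $B_p/2$ when $q$ is below a threshold, and they also considered a simple active scheme. Positive rates are treated in \cite{by10}. They identified the loss of coordination between the two terminals as the main obstacle, and accordingly let the encoder change its code only once.

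In the Gaussian setting, Xiang and Kim \cite{xiangkim} gave a passive scheme whose exponent tends to $S/2$ as the feedback noise vanishes. Burnashev and Yamamoto \cite{by12} obtained some improvement over $S/4$ at every noise level, and Palacio-Baus and Devroye \cite{palacio} derived achievable exponents with active feedback. Kim, Lapidoth, and Weissman \cite{klw} studied active feedback under an \emph{expected} forward power constraint, which permits rare signals of very large amplitude and leads to different exponents. Related questions for adversarial errors are studied in \cite{eksz}.

In both of our settings, we know of no earlier determination of $E(0)$, or of $E_M$ with $M\ge3$, at any positive level of feedback noise. This includes the basic case of two identical channels.

{\bf Relaying with block statistics.} Our starting point is the protocol of Ling, Yang, and Scarlett \cite{lys} for mean estimation through a relay, which builds on \cite{teachlearn,multibit}. Their relay makes no decisions. It reduces each block to a statistic with polynomially many values, and sends a codeword indexed by that statistic. In the analysis, the sum over the statistic is moved outside the square root of the likelihood, which separates the two sources of randomness at only polynomial cost. We apply this idea around a feedback loop, with the \emph{encoder} acting as the relay.

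\subsection{Discussion of protocols}\label{sec:baselines}

We first give a benchmark that applies to all protocols, and then outline our approach.

\subsubsection{General upper bounds}
A protocol cannot do better than it would with noiseless feedback. It is also limited by the event that the feedback outputs look like pure noise, in which case it behaves as a code without feedback. The second observation is the basis of a converse in \cite{klw}, and adapting that argument gives the following.

\begin{lemma}\label{lem:converse}
For each $M\ge3$, we have in the binary and Gaussian settings respectively that
\begin{equation}
E_M\le\min\Big\{F_p,\ \frac{M}{M-1}\cdot\frac{B_p}{2}+B_q\Big\},\qquad
E_M\le\min\Big\{\frac S2,\ \frac{M}{M-1}\cdot\frac S4+\frac{S'}2\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:converse}.
\end{proof}

\subsubsection{Decoding the feedback}
A natural strategy is for the decoder to name a forward codebook in each block, and for the encoder to decode this request and obey it. We will see in Section \ref{sec:other} that this is optimal when the feedback channel is sufficiently strong. That argument does not cover two identical channels, since a request from a large set is then decoded with an exponent of only about $B_p/2$ or $S/4$.

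\subsubsection{Our approach}
The decoder keeps a vector of weights on the messages, none exceeding $\frac12$, and updates it by online gradient descent \cite{zinkevich}. In each block it sends the current weights as its request. The encoder responds to a soft statistic of what it hears, hedging among the plausible requests. The encoder retains nothing between blocks, so the terminals have no shared state on which they could lose coordination.

\subsection{Summary of our results}

Our contributions are as follows:
\begin{itemize}
\item In Section \ref{sec:bsc}, we treat the binary setting. We prove that $E(0)=E_M=F_p$ for all $M\ge3$ whenever $q\le p$, and that $E(0)=B_p/2+B_q$ whenever $q$ is close enough to $\frac12$. We also show that $E(0)>B_p/2$ for every $q<\frac12$.
\item In Section \ref{sec:gauss}, we treat the Gaussian setting. We prove that $E(0)=E_M=S/2$ for all $M\ge3$ whenever $S'\ge S$, and that $E(0)=S/4+S'/2$ whenever $S'\le S/4$.
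\item In Section \ref{sec:discussion}, we discuss other feedback channels and small positive rates.
\end{itemize}
In both settings, an intermediate range of feedback quality remains in which our bounds do not match.

\section{Preliminaries}

This section reduces the design of a protocol to an inequality about a single block. Throughout, $\|\cdot\|$ is the Euclidean norm, $e_i$ is a standard basis vector, and
\begin{equation}
\calW=\Big\{w\in\big[0,\tfrac12\big]^M:\ \sum_m w_m=1\Big\}.
\end{equation}
The extreme points of $\calW$ are the vectors $\frac12(e_m+e_{m'})$ with $m\ne m'$.

\subsection{Distance measures and codebooks}

Let $P$ be the forward channel. For $w\in\calW$ and length-$k$ codewords $\vec x_1,\dotsc,\vec x_M$, define
\begin{equation}
d_w(\vec x_1,\dotsc,\vec x_M)=-\log\int\prod_m P(\vec y\,|\,\vec x_m)^{w_m}\,d\vec y,
\end{equation}
where integrals are sums in the binary setting. The integral is known as the Hellinger transform, and $d_w$ is a Bhattacharyya distance when $w$ is an extreme point of $\calW$. For the BSC we have $P(y|x)=\frac12e^{L_pxy-B_p}$, and hence
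\begin{equation}\label{eq:dw_bsc}
d_w=\sum_{t=1}^k\psi_p\Big(\sum_m w_mx_{m,t}\Big),\qquad\text{where}\quad\psi_p(s)=B_p-\log\cosh(L_ps).
\end{equation}
For the Gaussian channel and codewords $\sqrt{kS}\,x_m$ with $\|x_m\|=1$, completing the square gives
\begin{equation}\label{eq:dw_gauss}
d_w=\frac{kS}{2}\Big(1-\Big\|\sum_m w_mx_m\Big\|^2\Big).
\end{equation}

\begin{lemma}\label{lem:psi}
Let $\phi(s)=\min\{\frac{9-3s}{8},\frac{3(1-s)}{2}\}$, and let $A_1,A_2,\dotsc$ be independent uniform signs.
\begin{enumerate}
\item[(i)] $\psi_p$ is even and concave, with $\psi_p(0)=B_p$, $\psi_p(\frac13)=F_p$, and $\psi_p(1)=0$.
\item[(ii)] $u\mapsto\psi_p(\sqrt u)$ is convex and decreasing, and $\psi_p$ is $2B_p$-Lipschitz on $[-1,1]$.
\item[(iii)] $\frac23B_p\le F_p\le\frac89B_p$, and $\psi_p(s)\ge F_p\,\phi(s)$ for $s\in[0,1]$.
\item[(iv)] $\EE\,\psi_p\big(\frac1r(A_1+\dotsb+A_r)\big)\ge(1-\frac1r)F_p$ for every integer $r\ge1$.
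\item[(v)] Let $R_p=\log\frac{2}{1+2\sqrt{p(1-p)}}$, which lies in $(0,B_p]$. If the two largest entries of $w\in\calW$ sum to $1-r$, then $\EE\,\psi_p(\sum_mw_mA_m)\ge\frac12B_p+\frac14rR_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:psi}.
\end{proof}

The next lemma lets us specify a binary codebook by the joint law of one of its columns.

\begin{lemma}\label{lem:codebook}
Let $(X_{m,\alpha})$ be jointly distributed signs, where $\alpha$ takes ${\rm poly}(k)$ values. There are length-$k$ codewords $\vec x(m,\alpha)$ such that, uniformly in $w\in\calW$ and $\alpha_1,\dotsc,\alpha_M$,
\begin{equation}
\frac1k\,d_w\big(\vec x(1,\alpha_1),\dotsc,\vec x(M,\alpha_M)\big)=\EE\,\psi_p\Big(\sum_mw_mX_{m,\alpha_m}\Big)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Take $k$ independent copies of the family as the columns. Fix $(\alpha_1,\dotsc,\alpha_M)$ and a pattern in $\{\pm1\}^M$. By Hoeffding's inequality, the frequency of the pattern is within $k^{-1/4}$ of its probability, except with probability at most $2e^{-2\sqrt k}$. A union bound over the ${\rm poly}(k)$ choices, together with \eqref{eq:dw_bsc}, gives the claim.
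\end{proof}

\begin{lemma}\label{lem:groups}
For each $w\in\calW$, the messages can be split into three possibly empty groups whose weights $g_1,g_2,g_3$ are all at most $\frac12$.
\end{lemma}
\begin{proof}
Take the longest initial segment of weight at most $\frac12$, the next message, and the remaining messages.
\end{proof}

\subsection{From a single block to an error exponent}

\begin{dfn}\label{def:scheme}
Fix $M$ and a finite set $\calA\subset\calW$ of \emph{requests}. A \emph{block scheme} of length $k$ consists of a feedback codeword for each $w\in\calA$, a statistic $\alpha$ of the $k$ feedback outputs taking ${\rm poly}(k)$ values, and forward codewords $\vec x(m,\alpha)$. In the Gaussian setting, the feedback and forward codewords have energy at most $kS'$ and $kS$ respectively, and the forward codewords vanish outside the first $d$ coordinates, with $d$ not depending on $k$.

The \emph{cost} of $\alpha$ under the request $w$ is $C_w(\alpha)=-\frac1k\log\p(\alpha|w)$. A sequence of block schemes with $k\to\infty$ has \emph{value} $E$ if
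\begin{equation}\label{eq:value}
\frac1k\,d_w\big(\vec x(1,\alpha_1),\dotsc,\vec x(M,\alpha_M)\big)+\sum_mw_mC_w(\alpha_m)\ge E-o(1),
\end{equation}
uniformly over $w\in\calA$ and all $\alpha_1,\dotsc,\alpha_M$ of finite cost.
\end{dfn}

Each message has its own $\alpha_m$ in \eqref{eq:value} because the decoder does not see the feedback noise. It must allow for a different noise realization under each hypothesis.

\begin{lemma}\label{lem:reduction}
Let $E>0$. Suppose that for every $M\ge3$ and every finite $\calA\subset\calW$, there is a sequence of block schemes with value $E$. Then $E(0)\ge E$.
\end{lemma}
\begin{proof}
A \emph{round} consists of the decoder sending a request $w$, followed by the encoder computing $\alpha$ and sending $\vec x(\Theta,\alpha)$. Given $\Theta=m$, the request $w$, and all earlier rounds, the received block has law
\begin{equation}
T_w(\vec y\,|m)=\sum_\alpha\p(\alpha|w)\,P\big(\vec y\,|\,\vec x(m,\alpha)\big).
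\end{equation}

{\bf Step 1 (One round).} Let $G_w(\vec y)=\prod_mT_w(\vec y\,|m)^{w_m}$. Following \cite{lys} (see also \cite[Lemma 7]{multibit}), we move each sum over $\alpha$ outside its power, using $(\sum_ia_i)^s\le\sum_ia_i^s$ for $a_i>0$ and $s\in[0,1]$. This leaves ${\rm poly}(k)$ terms, so \eqref{eq:value} gives
\begin{equation}\label{eq:oneround}
\int G_w\le\sum_{\alpha_1,\dotsc,\alpha_M}\exp\Big(-k\sum_mw_mC_w(\alpha_m)-d_w\big(\vec x(1,\alpha_1),\dotsc,\vec x(M,\alpha_M)\big)\Big)\le e^{-kE+o(k)}.
\end{equation}

Let $T_0$ be the law of $k$ independent uniform signs or standard normals, according to the setting. Define the loss vector $\ell=\ell(w,\vec y)\in\RR^M$, whose $m$-th entry is $-\log\frac{T_w(\vec y\,|m)}{T_0(\vec y)}$. We claim that there are $c,K>0$, depending only on $M$ and the forward channel, such that for all large $k$ and all $w,m$,
\begin{equation}\label{eq:moment}
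\int T_w(\vec y\,|m)\,e^{c\|\ell\|^2/k}\,d\vec y\le e^{Kk}.
\end{equation}
In the binary setting this is immediate, as each entry of $\ell$ is at most $k\log\frac1{2p}$ in absolute value. In the Gaussian setting, $T_w/T_0$ is a mixture of the functions $\exp(\ip{\vec x}{\vec y}-\frac12\|\vec x\|^2)$. Each entry of $\ell$ is therefore at most $\frac32kS+\sqrt{kS}\,\|N\|$ in absolute value, where $N$ is the forward noise in the first $d$ coordinates. With $c=\frac1{8MS}$, the left side of \eqref{eq:moment} is at most $e^{9kS/16}\,\EE e^{\|N\|^2/4}=e^{9kS/16}2^{d/2}$, so $K=S$ suffices.

Fix $\zeta\in(0,1)$ and set $\eta=c\zeta/k$. Since $G_w\le\sum_mw_mT_w(\cdot|m)$, H\"older's inequality and \eqref{eq:oneround}--\eqref{eq:moment} give
\begin{equation}\label{eq:holder}
\int G_w\,e^{\eta\|\ell\|^2}\le\Big(\int G_w\Big)^{1-\zeta}\Big(\int G_w\,e^{c\|\ell\|^2/k}\Big)^{\zeta}\le e^{-k((1-\zeta)E-\zeta K)+o(k)}.
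\end{equation}

{\bf Step 2 (Choosing the requests).} Take $\calA$ to be a $c\zeta$-net of $\calW$, and fix any $\omega_1\in\calW$. In round $j=1,\dotsc,J$, the decoder requests a point $w_j\in\calA$ nearest to $\omega_j$ and receives $\vec y_j$. It computes $\ell_j=\ell(w_j,\vec y_j)$, and lets $\omega_{j+1}$ be the Euclidean projection of $\omega_j-\eta\ell_j$ onto $\calW$.

We use the standard regret calculation of \cite{zinkevich}. Projection does not increase the distance to any $w^*\in\calW$, so
\begin{equation}
\ip{\omega_j-w^*}{\ell_j}\le\frac{\|\omega_j-w^*\|^2-\|\omega_{j+1}-w^*\|^2}{2\eta}+\frac\eta2\|\ell_j\|^2 .
\end{equation}
We also have $\ip{w_j-\omega_j}{\ell_j}\le c\zeta\|\ell_j\|\le\frac12c\zeta k+\frac\eta2\|\ell_j\|^2$ and $\|\omega_1-w^*\|^2\le1$. Summing over $j$ shows that, for every received sequence,
\begin{equation}
-\sum_j\ip{w^*}{\ell_j}\le\frac1{2\eta}+\frac{Jc\zeta k}{2}+\sum_j\big(-\ip{w_j}{\ell_j}+\eta\|\ell_j\|^2\big).
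\end{equation}
Now take $w^*=\frac12(e_m+e_{m'})$ with $m\neq m'$, exponentiate, and multiply by $\prod_jT_0(\vec y_j)$. This yields
\begin{equation}
\prod_j\sqrt{T_{w_j}(\vec y_j|m)\,T_{w_j}(\vec y_j|m')}\le\exp\Big(\frac1{2\eta}+\frac{Jc\zeta k}2\Big)\prod_jG_{w_j}(\vec y_j)\,e^{\eta\|\ell_j\|^2}.
\end{equation}
Since $w_j$ depends only on $\vec y_1,\dotsc,\vec y_{j-1}$, we can integrate over $\vec y_J,\dotsc,\vec y_1$ in turn using \eqref{eq:holder}. Hence, the Bhattacharyya distance between the output laws of any two messages is at least
\begin{equation}\label{eq:bhatt}
Jk\Big((1-\zeta)E-\zeta K-\frac{c\zeta}2-\frac1{2c\zeta J}-o(1)\Big),
\end{equation}
where the $o(1)$ term is as $k\to\infty$ and does not depend on $J$.

{\bf Step 3 (Interleaving and outer coding).} Run two independent copies of Step 2 for the same message, offset by one block, so that one uses the feedback channel while the other uses the forward channel. This takes time $n_0=(2J+1)k$, respects the power constraints, and doubles \eqref{eq:bhatt}. Given $E'\in(0,E)$, we can fix a small $\zeta$, and then large $J$ and $k$, so that all pairwise Bhattacharyya distances are at least $n_0E'$.

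Repeating this protocol gives $\lfloor n/n_0\rfloor$ uses of a memoryless channel with $M$ inputs. By the Gilbert--Varshamov bound, for small enough $R>0$ and large $n$, there is an $M$-ary code of this length with $\lceil e^{nR}\rceil$ codewords and relative distance at least $1-\frac2M$. The union and Bhattacharyya bounds show that maximum-likelihood decoding attains an exponent of at least $(1-\frac2M)E'-R$. Thus $E(0)\ge(1-\frac2M)E'$, and we let $E'\to E$ and $M\to\infty$.
\end{proof}

\section{Binary Symmetric Channels}\label{sec:bsc}

Our main result for the binary setting is the following, with $R_p$ as in Lemma \ref{lem:psi}.

\begin{theorem}\label{thm:bsc}
{\em (BSC Achievability)} Let $p,q\in(0,\frac12)$.
\begin{enumerate}
\item[(i)] With $\tau=\min\{1,F_q/F_p\}$, we have $E(0)\ge\tau F_p+(1-\tau)B_p/2$.
\item[(ii)] If $L_q^2\le R_p/124$, then $E(0)\ge B_p/2+B_q$.
\end{enumerate}
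\end{theorem}

The quantity $F_q=\log\cosh L_q-\log\cosh(L_q/3)$ decreases with $q$, so $\tau=1$ when $q\le p$. Combining the theorem with Lemma \ref{lem:converse} and $E(0)\le E_M$ gives the following.

\begin{cor}\label{cor:bsc}
{\em (Exact BSC Exponents)} If $q\le p$, then $E(0)=E_M=F_p$ for all $M\ge3$. If $L_q^2\le R_p/124$, then $E(0)=B_p/2+B_q$.
\end{cor}

\subsection{Numerical comparisons}

Let $p=0.1$. The zero-rate exponent without feedback is $0.255$. The one-switch scheme of \cite{by08} guarantees $0.289$ when the feedback is noiseless. Corollary \ref{cor:bsc} gives the exact value $0.445$ for every $q\le0.1$. Its second part applies when $q\ge0.479$; we have not optimized the constant $124$. At the intermediate value $q=0.2$, our lower and upper bounds are $0.339$ and $0.445$.

\subsection{Description of the protocol}

Fix $M$ and $\calA$. By Lemma \ref{lem:reduction}, it suffices to describe one block.

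\subsubsection{Decoder strategy}
For a finite index set $\calI$, let $k$ be a multiple of $2^{|\calI|}$. Let $(\vec u_\sigma)_{\sigma\in\calI}$ be the rows of a matrix in which every vector of $\{\pm1\}^{\calI}$ appears equally often as a column. For part (i), we take $\calI=\calA$ and send $\vec u_w$ for the request $w$. For part (ii), $\calI$ is the set of unordered pairs of messages, and we send $\vec u_\sigma$ for a pair $\sigma$ carrying the two largest entries of $w$.

\subsubsection{Encoder statistic}
On receiving $\vec z$, the encoder computes the correlations $\alpha=(\frac1k\ip{\vec u_\sigma}{\vec z})_{\sigma\in\calI}$. This vector takes at most $(k+1)^{|\calI|}$ values. We write $C_\sigma(\alpha)$ for its cost when $\vec u_\sigma$ is sent. The next lemma provides two ways of turning $\alpha$ into a soft decision.

\begin{lemma}\label{lem:soft}
For each $\alpha$, there are probability vectors $\lambda(\alpha)$ and $v(\alpha)$ on $\calI$ such that, for all $\sigma\in\calI$,
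\begin{align}
C_\sigma(\alpha)&\ge F_q\big(1-\lambda_\sigma(\alpha)\big),\label{eq:soft1}\\
C_\sigma(\alpha)&\ge B_q+\tfrac12L_q^2\big(\|v(\alpha)\|^2-2v_\sigma(\alpha)\big).\label{eq:soft2}
\end{align}
\end{lemma}
\begin{proof}
Consider any $r$ distinct indices $\sigma_1,\dotsc,\sigma_r$. Each likelihood $\p(\vec z\,|\vec u_\sigma)$ depends on $\vec z$ only through $\alpha$. Hence, by \eqref{eq:dw_bsc} for BSC$(q)$ and Lemma \ref{lem:psi}(iv),
\begin{equation}
\prod_{i=1}^r\p(\alpha|\vec u_{\sigma_i})^{1/r}\le\sum_{\vec z}\prod_{i=1}^r\p(\vec z\,|\vec u_{\sigma_i})^{1/r}\le e^{-k(1-1/r)F_q}.
\end{equation}
Equivalently, $\sum_i\big(1-C_{\sigma_i}(\alpha)/F_q\big)\le1$. Applying this to the indices whose terms are positive shows that the numbers $\max\{0,1-C_\sigma(\alpha)/F_q\}$ sum to at most one. Increasing them to form a probability vector gives \eqref{eq:soft1}.

Next, let $\p_0$ be the law of $\alpha$ when $\vec z$ is uniform. The rows $\vec u_\sigma$ are orthogonal and $\cosh x\le e^{x^2/2}$, so $\EE_0\,e^{k\ip{a}{\alpha}}\le e^{k\|a\|^2/2}$ for each $a\in\RR^{\calI}$. It follows that $\p_0(\alpha)\le e^{-k\|\alpha\|^2/2}$. Since $\p(\alpha|\vec u_\sigma)=\p_0(\alpha)\,e^{k(L_q\ip{\alpha}{e_\sigma}-B_q)}$, we get
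\begin{equation}
C_\sigma(\alpha)\ge B_q+\tfrac12L_q^2\big(\|\alpha/L_q-e_\sigma\|^2-1\big).
\end{equation}
Let $v(\alpha)$ be the projection of $\alpha/L_q$ onto the probability simplex. Projection does not increase the distance to any $e_\sigma$, which proves \eqref{eq:soft2}.
\end{proof}

\subsubsection{Encoder strategy for part (i)}
We specify the signs $X_{m,\alpha}$ of Lemma \ref{lem:codebook}. For each request $\sigma\in\calA$, form the groups of Lemma \ref{lem:groups} and set $\delta_i=1-2g_i$. Then $\delta_i\ge0$ and $\delta_1+\delta_2+\delta_3=1$. Let $\mu$ be the probability vector with $\mu_i\propto1/\delta_i$; if some $\delta_i$ is zero, let $\mu$ be a point mass at one such index.

Choose a group according to $\mu$. Give all of its members one uniformly random sign, and give all other messages the opposite sign. Call the resulting signs $(V_{\sigma,m})_m$, and generate them independently for different $\sigma$. Finally, draw $\sigma(m,\alpha)\sim\lambda(\alpha)$ independently for each $(m,\alpha)$, and set
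\begin{equation}\label{eq:response1}
X_{m,\alpha}=V_{\sigma(m,\alpha),m}.
\end{equation}
The encoder therefore divides its block among the requests in the proportions $\lambda(\alpha)$.

If $\tau<1$, the whole column is generated in this way with probability $\tau$. Otherwise we set $X_{m,\alpha}=A_m$, where $A_1,\dotsc,A_M$ are independent uniform signs.

\subsubsection{Encoder strategy for part (ii)}
Let $\Gamma=\frac12L_q^2$ and $\epsilon=3\Gamma/B_p$. Our assumption gives $\Gamma\le R_p/248$, and in particular $\epsilon\le\frac13$. Given $A_1,\dotsc,A_M$, and independently for each $(m,\alpha)$, set
\begin{equation}\label{eq:response2}
X_{m,\alpha}=\begin{cases}-A_j&\text{with probability }\epsilon\,v_{\{m,j\}}(\alpha),\text{ for each }j\ne m,\\ A_m&\text{otherwise.}\end{cases}
\end{equation}
Here the encoder mostly follows an ordinary random code, but leans away from its likely competitors.

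\subsection{Proof of Theorem \ref{thm:bsc}(i) (Good feedback channels)}

We omit the subscript $p$ from $\psi$, $B$, and $F$. The main step is to show that the forward distance degrades at most linearly with the weight of the messages that follow a wrong request.

\begin{lemma}\label{lem:robust}
Under \eqref{eq:response1}, we have for all $w\in\calA$ and $\alpha_1,\dotsc,\alpha_M$ that
\begin{equation}
\EE\,\psi\Big(\sum_mw_mX_{m,\alpha_m}\Big)\ge F\sum_mw_m\lambda_w(\alpha_m).
\end{equation}
\end{lemma}
\begin{proof}
Let $g_i,\delta_i,\mu_i$ refer to the request $w$. Condition on the choices $\sigma(m,\alpha_m)$, and call $m$ \emph{informed} if its choice is $w$. Let $s_i\in[0,g_i]$ be the informed weight in group $i$, and let $s=s_1+s_2+s_3$. Since $\EE s=\sum_mw_m\lambda_w(\alpha_m)$, it suffices to bound the conditional expectation below by $Fs$.

When group $i$ is selected, the informed messages contribute $\pm(2s_i-s)$ to the argument of $\psi$. The other messages contribute an independent variable with mean zero and absolute value at most $1-s$. By concavity, replacing this variable by a uniform choice from $\pm(1-s)$ cannot increase the expectation. As $\psi$ is even, the conditional expectation is at least
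\begin{equation}
f(s_1,s_2,s_3)=\frac12\sum_{i=1}^3\mu_i\Big[\psi(1-2s_i)+\psi\big(1-2(s-s_i)\big)\Big].
\end{equation}
The function $f-Fs$ is concave, so we need only check that it is non-negative when each $s_i$ is $0$ or $g_i$. There are four cases:
\begin{itemize}
\item If no group is informed, then $f=s=0$.
\item If only group $i$ is informed, then $f=\frac12\psi(\delta_i)\ge\frac12B(1-\delta_i)=Bg_i\ge Fs$.
\item If all groups are informed, then $f=\sum_i\mu_i\psi(\delta_i)$. This equals $B$ if some $\delta_i$ is zero. Otherwise, $\sum_i\mu_i\delta_i^2=(\sum_i1/\delta_i)^{-1}\le\frac19$, so Lemma \ref{lem:psi}(ii) and Jensen's inequality give $f\ge\psi(\frac13)=F$.
\item Suppose that groups $j$ and $l$ are informed and group $i$ is not. Write $\delta=\delta_i$, so that $2s=1+\delta$. By concavity and $\delta_j+\delta_l=1-\delta$,
\begin{equation}
2f=\mu_i\psi(\delta)+(1-\mu_i)\big(\psi(\delta_j)+\psi(\delta_l)\big)\ge\mu_i\psi(\delta)+(1-\mu_i)\big(\psi(0)+\psi(1-\delta)\big).
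\end{equation}
The right side is non-increasing in $\mu_i$. The inequality $\frac1{\delta_j}+\frac1{\delta_l}\ge\frac4{1-\delta}$ gives $\mu_i\le\frac{1-\delta}{1+3\delta}$, and this bound also holds when $\mu$ is a point mass. By Lemma \ref{lem:psi}(iii), it is therefore enough to show that
\begin{equation}
(1-\delta)\phi(\delta)+4\delta\big(\tfrac98+\phi(1-\delta)\big)-(1+\delta)(1+3\delta)\ge0.
\end{equation}
The left side equals $\frac18(1-8\delta+27\delta^2)$ on $[0,\frac13]$, and $\frac12(1-5\delta+9\delta^2)$ on $[\frac13,\frac23]$. Both quadratics have negative discriminant. On $[\frac23,1]$ we have $\phi(1-\delta)\ge1$, so the left side is at least $\frac{17}2\delta-(1+7\delta)\ge0$.
\end{itemize}
This covers all cases.
\end{proof}

Let $\bar\lambda=\sum_mw_m\lambda_w(\alpha_m)$. By Lemmas \ref{lem:codebook} and \ref{lem:robust}, Lemma \ref{lem:psi}(v), and \eqref{eq:soft1}, the left side of \eqref{eq:value} is at least
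\begin{equation}\label{eq:final_bsc}
\tau F_p\bar\lambda+(1-\tau)\frac{B_p}2+F_q(1-\bar\lambda)-o(1).
\end{equation}
Since $F_q\ge\tau F_p$, the schemes have value $\tau F_p+(1-\tau)B_p/2$. Lemma \ref{lem:reduction} completes the proof.

\subsection{Proof of Theorem \ref{thm:bsc}(ii) (Poor feedback channels)}

Fix $w\in\calA$ and $\alpha_1,\dotsc,\alpha_M$, and relabel the messages so that the pair sent is $\sigma=\{1,2\}$. Write $r=1-w_1-w_2$, $v^m=v(\alpha_m)$, and $X=(X_m)_m$ with $X_m=X_{m,\alpha_m}$. With these held fixed, define for $\omega\in\calW$
\begin{equation}
H(\omega)=\EE\,\psi(\ip{\omega}{X})+\Gamma\sum_m\omega_m\big(\|v^m\|^2-2v^m_\sigma\big).
\end{equation}
By Lemma \ref{lem:codebook} and \eqref{eq:soft2}, the left side of \eqref{eq:value} is at least $B_q+H(w)-o(1)$. We will show that $H(w)\ge B/2$ by comparing $w$ with $w^\circ=\frac12(e_1+e_2)$.

Given $A=(A_m)_m$, the signs $X_1$ and $X_2$ are independent. The conditional mean of $X_m$ is $c_mA_m-\epsilon\sum_{j\ne m}v^m_{\{m,j\}}A_j$ for a constant $c_m\ge1-\epsilon$. Hence,
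\begin{equation}
\EE[X_1X_2]=-\epsilon c_2v^1_\sigma-\epsilon c_1v^2_\sigma+\epsilon^2\sum_{j\ge3}v^1_{\{1,j\}}v^2_{\{2,j\}}
\le-\epsilon(1-\epsilon)(v^1_\sigma+v^2_\sigma)+\frac{\epsilon^2}2\big(\|v^1\|^2+\|v^2\|^2\big).
\end{equation}
We have $\psi(\ip{w^\circ}{X})=\frac B2(1-X_1X_2)$, $B\epsilon=3\Gamma$, and $\epsilon\le\frac13$. Therefore,
\begin{equation}\label{eq:pair}
H(w^\circ)\ge\frac B2+\Gamma\Big(\frac32(1-\epsilon)-1\Big)(v^1_\sigma+v^2_\sigma)+\Gamma\Big(\frac12-\frac{3\epsilon}4\Big)\big(\|v^1\|^2+\|v^2\|^2\big)\ge\frac B2.
\end{equation}

For $x\in\{\pm1\}^M$, let $\Delta(x)=\psi(\ip wx)-\psi(\ip{w^\circ}x)$. Since $\|w-w^\circ\|_1=2r$, Lemma \ref{lem:psi}(ii) gives $|\Delta(x)|\le4Br$. We bound $H(w)-H(w^\circ)$ using three observations:
\begin{itemize}
\item Lemma \ref{lem:psi}(v) gives $\EE\Delta(A)\ge rR_p/4$.
\item The event $(X_1,X_2)\ne(A_1,A_2)$ has probability at most $2\epsilon$. Outside this event, $|\Delta(X)-\Delta(A)|\le2B\sum_{m\ge3}w_m|X_m-A_m|$. Thus, $\EE|\Delta(X)-\Delta(A)|\le16B\epsilon r+4B\epsilon r=60\Gamma r$.
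\item Each $\|v^m\|^2-2v^m_\sigma$ lies in $[-1,1]$, so the second term of $H$ changes by at most $2\Gamma r$.
\end{itemize}
Together with \eqref{eq:pair}, these give $H(w)\ge\frac B2+r(\frac14R_p-62\Gamma)\ge\frac B2$. The schemes have value $B_p/2+B_q$, and Lemma \ref{lem:reduction} completes the proof.

\section{Gaussian Channels}\label{sec:gauss}

We now turn to the Gaussian setting, where real-valued inputs let us cover a wider range of parameters.

\begin{theorem}\label{thm:gauss}
{\em (Gaussian Achievability)} Let $S,S'>0$.
\begin{enumerate}
\item[(i)] If $S'\ge S$, then $E(0)\ge S/2$.
\item[(ii)] If $S'\le2S/3$, then $E(0)\ge\sqrt{SS'}-S'/2$.
\item[(iii)] If $S'\le S/4$, then $E(0)\ge S/4+S'/2$.
\end{enumerate}
\end{theorem}

Combining the theorem with Lemma \ref{lem:converse} gives the following.

\begin{cor}\label{cor:gauss}
{\em (Exact Gaussian Exponents)} If $S'\le S/4$ or $S'\ge S$, then
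\begin{equation}\label{eq:formula}
E(0)=\min\Big\{\frac S2,\ \frac S4+\frac{S'}2\Big\}.
\end{equation}
If $S'\ge S$, then also $E_M=S/2$ for all $M\ge3$.
\end{cor}

\begin{remark}
Let $\gamma=S'/S$. The right side of \eqref{eq:formula} is an upper bound for every $\gamma$. For $\gamma\in[\frac14,\frac12]$, part (ii) attains a fraction $(2\sqrt\gamma-\gamma)/(\frac12+\gamma)$ of it, and this fraction is smallest at $\gamma=\frac12$. Since $E(0)$ is non-decreasing in $S'$, we attain at least a fraction $\sqrt2-\frac12>0.91$ of the upper bound for all $S$ and $S'$.
\end{remark}

\subsection{Description of the protocol}

Fix $M$ and $\calA$.

\subsubsection{Decoder strategy and encoder statistic}
For the request $\sigma\in\calA$, the decoder sends $\sqrt{kS'}\,e_\sigma$ in the first $|\calA|$ coordinates of the block. The encoder divides these outputs by $\sqrt{kS'}$ and projects the result onto the probability simplex. It then rounds to a nearest probability vector $\alpha$ whose entries are multiples of $1/k$.

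Let $\kappa_\sigma(\alpha)=\|\alpha-e_\sigma\|^2$. Projection does not increase the distance to $e_\sigma$, and rounding changes it by $O(1/k)$. Hence, $\alpha$ can arise from $\sigma$ only if the noise in these $|\calA|$ coordinates has energy at least $kS'\kappa_\sigma(\alpha)-O(1)$. The chi-squared tail bound gives $C_\sigma(\alpha)\ge\frac12S'\kappa_\sigma(\alpha)-o(1)$, uniformly in $\sigma$ and $\alpha$.

The forward codewords will be $\sqrt{kS}\,x(m,\alpha)$, for unit vectors $x(m,\alpha)$ in a space of fixed dimension. Given $w$ and $\alpha_1,\dotsc,\alpha_M$, write
\begin{equation}
\bar x=\sum_mw_m\,x(m,\alpha_m),\qquad\bar\kappa=\sum_mw_m\,\kappa_w(\alpha_m).
\end{equation}
By \eqref{eq:dw_gauss}, the left side of \eqref{eq:value} is at least
\begin{equation}\label{eq:gvalue}
\frac S2\big(1-\|\bar x\|^2+\gamma\bar\kappa\big)-o(1).
\end{equation}
The only further property of $\kappa$ that we need is that, for every probability vector $\pi$ on $\calA$,
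\begin{equation}\label{eq:kappa}
\sum_\sigma\pi_\sigma\kappa_\sigma(\alpha)=\|\alpha-\pi\|^2+1-\|\pi\|^2\ge1-\|\pi\|^2.
\end{equation}

\subsubsection{Encoder strategy for part (i)}
Taking $\pi$ uniform on a subset of $\calA$ in \eqref{eq:kappa} shows that $1-\kappa_\sigma(\alpha)$ sums to at most one over that subset. As in Lemma \ref{lem:soft}, there is then a probability vector $\lambda(\alpha)$ with $\kappa_\sigma(\alpha)\ge1-\lambda_\sigma(\alpha)$ for all $\sigma$.

Assign mutually orthogonal planes to the requests. For each request $\sigma$, the group weights of Lemma \ref{lem:groups} are the side lengths of a possibly degenerate triangle. Place this triangle in the plane of $\sigma$ and orient its sides cyclically. Let $z_{\sigma,m}$ be the unit direction of the side belonging to the group of $m$, chosen arbitrarily in the plane if that side has length zero. Then $\sum_m\sigma_mz_{\sigma,m}=0$. With $a_1,\dotsc,a_M$ orthonormal and orthogonal to all the planes, define the unit vectors
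\begin{equation}\label{eq:gresponse}
x(m,\alpha)=\sum_\sigma\lambda_\sigma(\alpha)\,z_{\sigma,m}+\sqrt{1-\|\lambda(\alpha)\|^2}\;a_m.
\end{equation}

\subsubsection{Encoder strategy for parts (ii) and (iii)}
For each request $\sigma$, we first match every message with competitors. Cut a circle of unit circumference into arcs of lengths $\sigma_1,\dotsc,\sigma_M$. Let $b_{\sigma,m}\in\RR^M$ be the distribution of the arc opposite to a uniform point of arc $m$. If $\sigma_m=0$, let $b_{\sigma,m}=e_j$ for any $j\ne m$. The $m$-th entry of $b_{\sigma,m}$ is zero because $\sigma_m\le\frac12$, and we have $\sum_m\sigma_mb_{\sigma,m}=\sigma$. The vectors $\varphi_{\sigma,m}=e_m-b_{\sigma,m}$ therefore satisfy
\begin{equation}\label{eq:closed}
\sum_m\sigma_m\varphi_{\sigma,m}=0.
\end{equation}
The encoder chooses a signal that is well aligned with $\varphi_{\sigma,m}$ for all plausible $\sigma$ at once.

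\begin{lemma}\label{lem:minimax}
Let $0<h\le\sqrt{2/3}$. For each $(m,\alpha)$, there is a unit vector $x^h(m,\alpha)\in\RR^{M+1}$ such that, for all $\sigma\in\calA$,
\begin{equation}\label{eq:minimax}
2h\ip{x^h(m,\alpha)}{\varphi_{\sigma,m}}-h^2\|\varphi_{\sigma,m}\|^2+h^2\kappa_\sigma(\alpha)\ge2h-h^2,
\end{equation}
where $\RR^M$ is identified with the first $M$ coordinates.
\end{lemma}
\begin{proof}
It suffices to find such a vector in the unit ball of $\RR^M$, as the last coordinate can make up the norm. By the minimax theorem, it is enough to satisfy the average of \eqref{eq:minimax} under each probability vector $\pi$ on $\calA$, with a vector that may depend on $\pi$.

Let $\beta_\sigma=\|b_{\sigma,m}\|^2\le1$, so that $\|\varphi_{\sigma,m}\|^2=1+\beta_\sigma$. The vectors $b_{\sigma,m}$ are non-negative and orthogonal to $e_m$. Using $\sqrt{1+u}\ge1+(\sqrt2-1)u$ on $[0,1]$ and $h\le2(\sqrt2-1)$, we get
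\begin{equation}
\Big\|\sum_\sigma\pi_\sigma\varphi_{\sigma,m}\Big\|\ge\Big(1+\sum_\sigma\pi_\sigma^2\beta_\sigma\Big)^{1/2}\ge1+\frac h2\sum_\sigma\pi_\sigma^2\beta_\sigma.
\end{equation}
Choose the unit vector in the direction of $\sum_\sigma\pi_\sigma\varphi_{\sigma,m}$. By \eqref{eq:kappa}, the average of the left side of \eqref{eq:minimax} is at least
\begin{equation}
2h+h^2\sum_\sigma\pi_\sigma^2\beta_\sigma-h^2\Big(1+\sum_\sigma\pi_\sigma\beta_\sigma\Big)+h^2\big(1-\|\pi\|^2\big)
=2h-h^2+h^2\sum_\sigma\pi_\sigma(1-\pi_\sigma)(1-\beta_\sigma).
\end{equation}
The last sum is non-negative, which proves the lemma.
\end{proof}

For part (ii), we use $x(m,\alpha)=x^h(m,\alpha)$ with $h=\sqrt\gamma$. For part (iii), we use the concatenation
\begin{equation}\label{eq:split}
x(m,\alpha)=\big(\sqrt{4\gamma}\;x^{h}(m,\alpha),\ \sqrt{1-4\gamma}\;e_m\big),\qquad\text{with } h=\tfrac12.
\end{equation}

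\subsection{Proof of Theorem \ref{thm:gauss} (Gaussian achievability)}

By Lemma \ref{lem:reduction}, it suffices to bound \eqref{eq:gvalue} in each case.

For part (i), draw $\sigma(m)\sim\lambda(\alpha_m)$ independently for each $m$. By \eqref{eq:gresponse},
\begin{equation}
\ip{x(m,\alpha_m)}{x(m',\alpha_{m'})}=\EE\ip{z_{\sigma(m),m}}{z_{\sigma(m'),m'}}
\end{equation}
for $m\ne m'$, and both sides equal one for $m=m'$. Hence, $\|\bar x\|^2=\EE\|\sum_mw_mz_{\sigma(m),m}\|^2$.

Let $b$ be the total weight of the messages with $\sigma(m)\ne w$. These messages contribute a vector of norm at most $b$ that is orthogonal to the plane of $w$. The other messages contribute a vector in that plane. Its norm is at most $1-b$, and also at most $b$ because $\sum_mw_mz_{w,m}=0$. Therefore,
\begin{equation}\label{eq:grobust}
\|\bar x\|^2\le\EE\big[b^2+b(1-b)\big]=\EE b=\sum_mw_m\big(1-\lambda_w(\alpha_m)\big).
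\end{equation}
The right side is at most $\bar\kappa$, so \eqref{eq:gvalue} is at least $\frac S2-o(1)$ when $\gamma\ge1$.

For parts (ii) and (iii), write $x_m=x^h(m,\alpha_m)$ and $\bar x^h=\sum_mw_mx_m$. Then
\begin{align}
1-\|\bar x^h\|^2&=\sum_mw_m\|x_m-\bar x^h\|^2\label{eq:g1}\\
&\ge\sum_mw_m\big(2h\ip{x_m-\bar x^h}{\varphi_{w,m}}-h^2\|\varphi_{w,m}\|^2\big)\label{eq:g2}\\
&\ge2h-h^2-h^2\bar\kappa,\label{eq:g3}
\end{align}
where \eqref{eq:g1} uses $\|x_m\|=1$, \eqref{eq:g2} expands $\|x_m-\bar x^h-h\varphi_{w,m}\|^2\ge0$, and \eqref{eq:g3} uses \eqref{eq:closed} and Lemma \ref{lem:minimax}.

With $h=\sqrt\gamma$, this shows that \eqref{eq:gvalue} is at least $\frac S2(2\sqrt\gamma-\gamma)-o(1)$, which proves part (ii). For part (iii), we combine \eqref{eq:split}, \eqref{eq:g3} with $h=\frac12$, and $\|w\|^2\le\frac12$ to obtain
\begin{equation}
1-\|\bar x\|^2+\gamma\bar\kappa=4\gamma\Big(1-\|\bar x^{h}\|^2+\frac{\bar\kappa}4\Big)+(1-4\gamma)\big(1-\|w\|^2\big)\ge3\gamma+\frac{1-4\gamma}2=\frac12+\gamma.
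\end{equation}
The schemes thus have value $S/4+S'/2$, which completes the proof.

\section{Further Extensions and Discussion}\label{sec:discussion}

\subsection{Other feedback channels}\label{sec:other}

The proof of Lemma \ref{lem:reduction} does not use the form of the feedback channel. Suppose that this channel is any discrete memoryless channel, with ordinary zero-rate exponent $E^{\rm fb}$. Send the requests using an optimal code, let $\alpha$ be the decoded request, and let $\lambda(\alpha)$ be the point mass at $\alpha$. Then $C_w(\alpha)\ge E^{\rm fb}(1-\lambda_w(\alpha))-o(1)$, where any finite constant may replace $E^{\rm fb}$ if it is infinite.

Using this bound with Lemma \ref{lem:robust} or \eqref{eq:grobust}, we obtain $E(0)\ge\min\{F_p,E^{\rm fb}\}$ for a forward BSC, and $E(0)\ge\min\{S/2,E^{\rm fb}\}$ for a forward Gaussian channel. For a feedback BSC we have $E^{\rm fb}=B_q/2$. The soft statistic replaces this by $F_q$ in \eqref{eq:final_bsc}, which is what allows us to reach $q=p$.

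\subsection{Small positive rates}

Theorems \ref{thm:bsc} and \ref{thm:gauss} show that $E(0)$ strictly exceeds the zero-rate exponent without feedback, for every $q<\frac12$ and every $S'>0$. Since $E(0)$ is a limit over positive rates, coded feedback of any quality strictly improves the reliability function on some interval of positive rates.

\section{Conclusion}

We have shown that a feedback link no better than the forward link can match noiseless feedback at zero rate, for both the BSC and the Gaussian channel. We have also found the exact gain from a sufficiently poor link. Several questions remain open:
\begin{enumerate}
\item We do not know whether \eqref{eq:formula} holds for $S/4<S'<S$. In particular, the least $S'$ for which $E(0)=S/2$ is only located in $[S/2,S]$. The corresponding gap for the BSC is wider.
\item For poor feedback channels, our bounds match as $M\to\infty$, but not for fixed $M$.
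\item Our protocols rely on coding over the feedback link, so they do not address passive feedback.
\item The number of requests grows rapidly with $M$, and we make no claims about efficiency or short block lengths.
\end{enumerate}

\appendix

\subsection{Proof of Lemma \ref{lem:converse} (General upper bounds)}\label{app:converse}

An encoder with noiseless feedback can compute $U_t$ and simulate the feedback channel. Fixing a realization of the simulated noise that is at least as good as average gives a deterministic code. The first term of each minimum therefore follows from the known converses for noiseless feedback: the exponent for three messages over BSC$(p)$ is at most $F_p$ (see \cite{berlekamp} and \cite[Sec.~1]{by08}), and the exponent for two or more messages in the Gaussian setting is at most $S/2$ \cite{pinsker,shepp}.

For the second terms, fix a protocol. Let $\vec x_m(\vec z)$ be the input sequence for message $m$ when the feedback outputs are $\vec z$, and put $S=1$ in the binary setting. For every $\vec z$, we have
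\begin{equation}
\sum_{m<m'}\|\vec x_m(\vec z)-\vec x_{m'}(\vec z)\|^2\le M\sum_m\|\vec x_m(\vec z)\|^2\le M^2nS.
\end{equation}
Let $\vec Z$ consist of independent uniform signs or standard normals. By averaging, there are $m\ne m'$ such that, with $\Delta_t=\frac12(x_{m,t}(\vec Z)-x_{m',t}(\vec Z))$, the event
\begin{equation}\label{eq:plotkin}
\sum_t\Delta_t^2\le\frac{M}{M-1}\cdot\frac{nS}2
\end{equation}
has probability at least $2/M^2$.

Extend this law of $\vec Z$ to a law $Q$ of $(\vec Y,\vec Z)$ as follows. Given $\vec Z$, the $Y_t$ are independent, with densities proportional to $\sqrt{P(y|x_{m,t})P(y|x_{m',t})}$. Let $P_m$ be the true law of $(\vec Y,\vec Z)$ under message $m$. In the binary and Gaussian settings respectively, direct calculation gives
\begin{align}
\log\frac{dP_m}{dQ}&=-B_p\sum_t\Delta_t^2-nB_q+L_p\sum_t\Delta_tY_t+L_q\sum_tU_tZ_t,\\
\log\frac{dP_m}{dQ}&=-\frac12\sum_t\Delta_t^2-\frac12\sum_tU_t^2+\sum_t\Delta_t\Big(Y_t-\frac{x_{m,t}+x_{m',t}}2\Big)+\sum_tU_tZ_t.
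\end{align}
The same formulas hold for $m'$ with $\Delta_t$ negated.

Under $Q$, reveal the variables in the order $Y_1,Z_1,Y_2,Z_2,\dotsc$. The last two terms in each formula are then martingales with variance $O(n)$, uniformly over protocols. By Chebyshev's inequality, for large $n$ there is an event of $Q$-probability at least $1/M^2$ on which \eqref{eq:plotkin} holds and both terms are at most $n^{2/3}$ in absolute value.

On this event, both likelihood ratios are at least $\exp(-n\bar E-2n^{2/3})$, where $\bar E$ is the second term of the relevant minimum in the lemma. The error probabilities of $m$ and $m'$ therefore sum to at least
\begin{equation}
\int\min\{dP_m,dP_{m'}\}\ge M^{-2}\exp(-n\bar E-2n^{2/3}),
\end{equation}
which proves the lemma.

\subsection{Proof of Lemma \ref{lem:psi} (Properties of $\psi_p$)}\label{app:psi}

We omit the subscript $p$. Part (i) follows from the convexity of $\log\cosh$ and the identities $B=\log\cosh L$ and $F=B-\log\cosh(L/3)$.

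For part (ii), the derivative of $u\mapsto\log\cosh(L\sqrt u)$ is $L\tanh(L\sqrt u)/(2\sqrt u)$, which is positive and decreasing. This gives the first claim. The derivative at $u=1$ is at most the slope $B$ of the chord over $[0,1]$. Hence, $|\psi'|\le L\tanh L\le2B$ on $[-1,1]$.

For part (iii), concavity of $\psi$ gives $F\ge\frac23B$, and convexity of $\psi(\sqrt u)$ at $u=\frac19$ gives $F\le\frac89B$. Thus, $\psi\ge F\phi$ at the points $0,\frac13,1$. Between these points, $\phi$ is linear and $\psi$ is concave.

For part (iv), let $s=\frac1r|A_1+\dotsb+A_r|$, so that $\EE s^2=\frac1r$. By part (iii), it suffices to show that $\EE\phi(s)\ge1-\frac1r$. If $r\le4$, then $s\in\{0,\frac13,\frac12,1\}$, and $\phi(s)\ge1-s^2$ at each of these points. If $r\ge5$, we use $\phi(s)\ge\frac{21}{20}-\frac54s^2$. This holds because the two linear pieces of $\phi$ exceed the right side by $\frac54(s-\frac3{20})^2+\frac3{64}$ and $\frac54(s-\frac35)^2$ respectively. It gives $\EE\phi(s)\ge\frac{21}{20}-\frac5{4r}\ge1-\frac1r$.

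For part (v), note that
\begin{equation}
2\psi\big(\tfrac12\big)-B=\log\frac{\cosh L}{\cosh^2(L/2)}=\log\frac{2\cosh L}{1+\cosh L}=R_p,
\end{equation}
so $0<R_p\le B$. The function $\Psi(w)=\EE\,\psi(\sum_mw_mA_m)$ is concave and symmetric, and hence Schur-concave. At $w^\circ=(\frac12,\frac12,0,\dotsc,0)$ it equals $\frac12B$. At $w'=(\frac12,\frac14,\frac14,0,\dotsc,0)$ it equals $\frac14B+\frac12\psi(\frac12)=\frac12B+\frac14R_p$. The given $w$ is majorized by
\begin{equation}
\big(\tfrac12,\ \tfrac12-\tfrac r4,\ \tfrac r4,\ 0,\dotsc,0\big)=(1-r)w^\circ+rw'.
\end{equation}
It follows that $\Psi(w)\ge(1-r)\Psi(w^\circ)+r\Psi(w')=\frac12B+\frac14rR_p$.

\end{document}
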